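\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\W}{\mathcal W_1}
\newcommand{\Pone}{\mathcal P_1}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\vt}{\vartheta}
\newcommand{\tS}{\widetilde S}
\newcommand{\ol}{\overline}

\title{Long-Time Flocking with Many Types: Uniform Propagation of Chaos, Interchange of Limits and Coexisting Waves}
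\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ particles on $\R$ that jump forward at type-dependent rates and switch type at rates determined by the particles ahead of them. Banerjee and Nguyen introduced the two-type version and proved propagation of chaos on compact time intervals. They left open whether it holds uniformly in time, and whether the limits $n\to\infty$ and $t\to\infty$ commute. We settle both questions, for any finite number of types and any jump density, when the switching matrix is a Jacobian. This class contains their model with linear propensity. Uniform-in-time propagation of chaos holds for the centered system, in Wasserstein distance, if and only if the jumps have finite variance and an explicit flux function satisfies the strict Oleinik and Lax inequalities. In that case the stationary empirical measures converge to a unique, globally attracting traveling wave. Under exponential moments the error is $O(n^{-1/2})$ uniformly in time, and this rate is optimal. For nonlinear propensity the answer can be negative. With exponential jumps and a non-decreasing propensity, the two-type model can have arbitrarily many traveling waves with distinct speeds, and uniform propagation of chaos fails for all but at most one of them.
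\end{abstract}

\section{Introduction}
A moving population stays together when those at the back tend to move faster than those at the front. In the model of Banerjee and Nguyen \cite{BN26}, this effect comes from competition between two types. A particle of type $\pm$ jumps forward at rate $v_\pm$ and changes type at rate
\begin{equation}\label{eq:BN}
\alpha^\pm\mp\varphi(u_\mp),
\end{equation}
where $u_\mp$ is the fraction of the population that has type $\mp$ and lies ahead of it. They proved that the empirical measure converges on compact time intervals to the solution of a McKean--Vlasov equation (MVE). They also constructed a traveling wave when $\varphi$ is the identity, the jumps are exponential, and $v_-=0$.

These results do not show that the wave describes a finite flock after a long time. That requires an \emph{interchange of limits} or, more strongly, \emph{uniform-in-time propagation of chaos}. Both are posed in \cite[Section 1.4]{BN26}, together with the extensions to more types, to general and heavier-tailed jumps, and to $v_-\neq0$. We give a necessary and sufficient condition for uniform propagation of chaos in a class of models that includes these extensions, with finitely many types. We also show that it can fail once $\varphi$ is nonlinear.

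\subsection{Related work}
The closest results concern a single type whose jump rate decreases with its quantile. For that model, $L^1$ contraction and attraction to waves go back to \cite{GSS96}, and waves were constructed in \cite{Sto20}. Stolyar \cite{Sto22} proved convergence of the stationary distributions when the jumps have a moment of order greater than two. For the center-of-mass model of \cite{BRT14}, the interchange of limits was proved in \cite{BBI24} for exponential rates and jumps. In \cite{JS26}, waves are derived from finite systems under the hypothesis of stationary chaos. Rank-based diffusions are treated in \cite{JM08,JR13,Rey15}, where Oleinik's condition plays the role that it plays here. In all the quantile models, the mean velocity of a particle is a function of its rank. Here it is a function of its type, so the front can be faster than the back, and confinement appears only after averaging. Uniform propagation of chaos for a two-type diffusion with switching is obtained in \cite{CC26} in a weak-interaction regime. We make no smallness assumption.

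Our limit equation is a quasi-monotone relaxation system as in \cite{KT97,Nat98}, with jumps in place of transport. The use of $L^1$ contraction to study shock profiles of such systems is classical \cite{Ser04}. Particles that represent the gradient of a relaxation system are used numerically in \cite{BPC23}. The two-type model with continuous motion is solvable \cite{RW82,HFG14}. We also borrow the perturbed test function method \cite{Kus84}, the proof of Harris' theorem in \cite{HM11}, and the general scheme of combining a consistency estimate with stability of the limit equation, as in \cite{MM13}.

\subsection{Uniform Chaos and Interchange of Limits}
When $\varphi$ is linear, the matrix of switching rates is the Jacobian of a vector field $R$. For any model with this property, the type-wise tail functions solve a closed equation, and non-negativity of the rates is exactly the condition that makes this equation monotone. The equilibria of $R$ define a flux $f(r)$: an isolated group of mass $r$ eventually moves at mean speed $f(r)/r$. Our results are as follows.
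\begin{itemize}[leftmargin=*]
\item \emph{Criterion:} Chaos propagates uniformly in time exactly when the jumps have finite variance and $f$ lies strictly below its chord, with no tangency at the endpoints (Theorem \ref{thm:crit}).
\item \emph{Interchange of limits:} The centered system is then ergodic for large $n$, and its stationary empirical measure converges to the unique wave (Theorem \ref{thm:inter}).
\item \emph{Optimal rate:} Under exponential moments, the uniform error is of exact order $n^{-1/2}$ (Theorem \ref{thm:rate}).
\end{itemize}

\subsection{Coexisting Waves}
For nonlinear $\varphi$ the tail equation does not close, and the conclusions themselves can fail. Theorem \ref{thm:many} gives non-decreasing propensities with any prescribed number of waves. The finite system cannot follow two of them for all time.

\subsection{Future work}
We do not treat infinitely many types, or infinite-variance jumps in a metric weaker than $\W$. The weakest moment condition for the rate $n^{-1/2}$ also remains open. The propensities in Theorem \ref{thm:many} are not concave, and we do not know whether concavity restores uniform propagation of chaos.

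\section{Problem Setup}
Let $I$ be a finite set of at least two types, and let $E=\R\times I$. Vectors $u\in\R^I$ are rows, with $|u|=\sum_a|u_a|$ and standard basis $(e_a)$. Put $\Delta=\{u\ge0:|u|\le1\}$. For $u\in\Delta$, let $Q(u)=(q_{ab}(u))$ be a rate matrix on $I$, with rows summing to zero, that is Lipschitz in $u$.

Particle $i$ has location $x_i$ and type $\sigma_i$. A particle of type $a$ jumps forward at rate $v_a\ge0$ by an independent copy of $Z\sim J$. Write $j\succ i$ if $x_j>x_i$, or if $x_j=x_i$ and $j>i$. Particle $i$ switches to type $b\ne\sigma_i$ at rate
\[
q_{\sigma_ib}(u^i),\qquad\text{where}\qquad u^i=\frac1n\sum_{j\succ i}e_{\sigma_j}.
\]
The empirical measure is $\mu_n(t)=\frac1n\sum_i\delta_{(x_i(t),\sigma_i(t))}$. The \emph{centered system} is the Markov process $(x_i-\frac1n\sum_jx_j,\sigma_i)_{i\le n}$.

Let $\Pone$ be the set of probability measures on $E$ with finite first moment. We equip it with the Wasserstein distance $\W$ for the cost $|x-x'|+\one_{\{a\ne a'\}}$. For $\mu\in\Pone$, define
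\[
U^\mu_a(x)=\mu\big((x,\infty)\times\{a\}\big),\qquad r^\mu=|U^\mu|,\qquad p^\mu=U^\mu(-\infty).
\]
Let $\bar x(\mu)$ be the mean location, let $\tau_h$ be translation by $h$, and let $\bar\mu=\tau_{-\bar x(\mu)}\mu$. Note that $\W(\bar\mu,\bar\nu)\le2\W(\mu,\nu)$. We also use
\[
\Theta_L(\mu)=\int(|x|-L)_+\,d\mu,\qquad m_0(\mu)=\int(1+|x|)\,d\mu,\qquad m_\theta(\mu)=\int e^{\theta|x|}\,d\mu\quad(\theta>0).
\]
A family of measures is \emph{uniformly integrable} if $\Theta_L\to0$ uniformly on it as $L\to\infty$.

For atomless measures, the MVE states that, for Lipschitz $h$,
\begin{equation}\label{eq:weak}
\frac d{dt}\int h\,d\mu(t)=\int\Big\{v_a\E\big[h(x+Z,a)-h(x,a)\big]+\sum_bq_{ab}\big(U^{\mu(t)}(x)\big)h(x,b)\Big\}\,d\mu(t).
\end{equation}
A \emph{traveling wave} is a measure $\pi\in\Pone$ such that $\tau_{ct}\pi$ solves the MVE for some speed $c$. Below, $C$ and $c$ denote positive constants that may change from line to line and never depend on $n$.

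\section{Main Results}
\subsection{The Flocking Criterion and Its Consequences}
The following assumptions are in force except in Sections \ref{sec:manystate} and \ref{sec:many}, where the third is dropped.
\begin{assumption}\label{A1}
$J$ has a density on $(0,\infty)$, and $\E Z=1$.
\end{assumption}
\begin{assumption}\label{A2}
There are a type $o$ with $v_o>0$ and a constant $c_*>0$ such that $q_{ao}(u)\ge c_*$ for all $a\ne o$ and $u\in\Delta$.
\end{assumption}
\begin{assumption}\label{A3}
There is a $C^3$ map $R:\R^I\to\R^I$ with $R(0)=0$ and $q_{ab}=\partial_aR_b$ on $\Delta$ for all $a,b$.
\end{assumption}
By the chain rule, \eqref{eq:weak} is then equivalent to the following equation for $U=U^{\mu(t)}$:
\begin{equation}\label{eq:MVE}
\partial_tU=\J U+R(U),\qquad(\J U)_a(x)=v_a\E\big[U_a(x-Z)-U_a(x)\big].
\end{equation}
We take \eqref{eq:MVE} as the MVE also when there are atoms. Proposition \ref{prop:finite} shows that it is the correct limit under the tie-breaking rule. Write $S_t\mu$ for the solution started from $\mu$.

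For each $r\in[0,1]$, the field $R$ has exactly one zero $M(r)\in\Delta$ with $|M(r)|=r$ (Lemma \ref{lem:flow}). Set
\[
f(r)=v\cdot M(r),\qquad\rho=M(1),\qquad\gamma=f(1).
\]
\begin{definition}
The \textbf{flocking condition} holds if
\begin{equation}\tag{F}\label{F}
f(r)<\gamma r\quad\text{for }0<r<1,\qquad\text{and}\qquad f'(0)<\gamma<f'(1).
\end{equation}
\end{definition}
These are the strict Oleinik and Lax inequalities for $f$. By \emph{uniform propagation of chaos} from $\mu$ we mean
\begin{equation}\label{eq:UPC}
\lim_{n\to\infty}\ \sup_{t\ge0}\ \E\,\W\big(\bar\mu_n(t),\ol{S_t\mu}\big)=0.
\end{equation}

\begin{theorem}[Criterion]\label{thm:crit}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Condition \eqref{F} holds and $\E Z^2<\infty$.
\item A traveling wave exists.
\item \eqref{eq:UPC} holds for some $\mu\in\Pone$ and some sequence of initial configurations.
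\item \eqref{eq:UPC} holds whenever $\mu\in\Pone$ and $\E\,\W(\mu_n(0),\mu)\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Interchange of Limits]\label{thm:inter}
Suppose that \eqref{F} holds and $\E Z^2<\infty$.
\begin{enumerate}[label=(\alph*)]
\item There is a unique centered traveling wave $\pi$. It has type masses $\rho$ and speed $\gamma$, and $\W(\ol{S_t\mu},\pi)\to0$ for every $\mu\in\Pone$.
\item There is $n_0$ such that, for $n\ge n_0$, the centered system has a unique stationary law $\Pi_n$. It converges to $\Pi_n$ in total variation from every initial state.
\item $\E_{\Pi_n}\W(\bar\mu_n,\pi)\to0$, and every $k$-particle marginal of $\Pi_n$ converges weakly to $\pi^{\otimes k}$.
\item The stationary mean speed $\gamma_n=\E_{\Pi_n}[v\cdot p^{\mu_n}]$ satisfies $|\gamma_n-\gamma|\le C/n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimal Rate]\label{thm:rate}
Suppose that \eqref{F} holds and that $Z$ has an exponential moment. Let the particles start independently from a law $\mu$ with $m_\theta(\mu)<\infty$ for some $\theta>0$. Then there are $C,\lambda>0$ such that, for all $t\ge0$ and $n\ge n_0$,
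\[
\W(\ol{S_t\mu},\pi)\le Ce^{-\lambda t}\qquad\text{and}\qquad\E\,\W\big(\bar\mu_n(t),\ol{S_t\mu}\big)\le\frac C{\sqrt n}.
\]
Moreover, $cn^{-1/2}\le\E_{\Pi_n}\W(\bar\mu_n,\pi)\le Cn^{-1/2}$ for all large $n$.
\end{theorem}

\begin{corollary}\label{cor:BN}
Consider the model \eqref{eq:BN} with $\varphi(u)=u$, $\alpha^+\ge1$, $\alpha^->0$ and $v_+>0$. Uniform propagation of chaos holds if and only if $v_+>v_-$ and $\E Z^2<\infty$. In that case Theorem \ref{thm:inter} applies, and so does Theorem \ref{thm:rate} under its moment assumptions.
\end{corollary}
\begin{proof}
Take $o=+$ and $R_+(u)=-R_-(u)=\alpha^-u_--\alpha^+u_++u_+u_-$. Then $f(r)=v_-r+(v_+-v_-)M_+(r)$, where
\[
2M_+(r)=r-\alpha^+-\alpha^-+\sqrt{(r-\alpha^++\alpha^-)^2+4\alpha^+\alpha^-}.
\]
Since $M_+$ is strictly convex, \eqref{F} is equivalent to $v_+>v_-$.
\end{proof}

\begin{remark}
We note two families with any number of types.
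\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Competition.} Let $q_{ab}(u)=\alpha_{ab}+s(v_b-v_a)u_b$ for $a\ne b$, where $s>0$, $\alpha_{ab}>0$, $\alpha_{ab}\ge s(v_a-v_b)$, and $v$ is not constant. Let $A$ be the rate matrix with off-diagonal entries $\alpha_{ab}$. Then $R_b(u)=(uA)_b+su_b(v_b|u|-v\cdot u)$, and any fastest type can serve as $o$. The equation $R(u)=0$ gives $sf(r)=\Lambda(sr)$, where $\Lambda(\theta)$ is the Perron eigenvalue of $A+\theta\operatorname{diag}(v)$. This function is convex and analytic. It is not affine, because $\Lambda'(0)<\max_av_a=\lim_{\theta\to\infty}\Lambda(\theta)/\theta$. Hence \eqref{F} always holds.
\item \emph{Resampling by rank.} Suppose that, at rate one, particle $i$ redraws its type from a positive probability vector $\phi(|u^i|)$, with $\phi$ smooth and $v\ne0$. Then $R(u)=\int_0^{|u|}\phi-u$ and $f(r)=\int_0^rv\cdot\phi$. Here $f$ need not be convex, and \eqref{F} may hold or fail.
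\end{enumerate}
\end{remark}

\subsubsection{Proof Outline and Challenges}
\begin{itemize}[leftmargin=*]
\item The main step is a tail bound that is uniform in $n$ and $t$ (Proposition \ref{prop:tail}). A corrector replaces the instantaneous velocities by the flux $f$. We measure the flock from an auxiliary point that follows its median. The test function is adapted to $J$, so that finite variance suffices.
\item The difference of two solutions of \eqref{eq:MVE} evolves by the forward equation of a Markov process. It is not integrable when the type masses differ, so we subtract a cutoff and treat the remainder as a source. A Doeblin estimate then gives loss of memory (Proposition \ref{prop:attract}).
\item A weighted version of this estimate gives exponential stability, with a constant that grows slowly with the moments of the data (Proposition \ref{prop:stab}). This lets us sum the errors made by the particles on successive unit time intervals.
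\item For the converse, approximability by both $n$ and $n+1$ particles forces a solution to be uniformly integrable, and hence to converge to a wave. An entropy inequality for that wave gives \eqref{F}.
\end{itemize}

\subsection{Nonlinear Propensity}\label{sec:manystate}
In the model \eqref{eq:BN}, Assumption \ref{A3} forces $\varphi'(u_+)=\varphi'(u_-)$ on $\Delta$, so it holds only for affine $\varphi$. The next theorem shows that it cannot be replaced by monotonicity of $\varphi$.

\begin{theorem}\label{thm:many}
Consider the model \eqref{eq:BN} with $Z\sim\operatorname{Exp}(1)$ and $v_-=0$. For every $N$ there are a non-decreasing $1$-Lipschitz function $\varphi\ge0$ and constants $\alpha^+>\|\varphi\|_\infty$, $\alpha^->0$ such that the following holds for all large $v_+$.
\begin{enumerate}[label=(\alph*)]
\item There are centered traveling waves $\pi^1,\dots,\pi^N$, with exponentially decaying tails and distinct speeds.
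\item For $i\ne j$, every $n$, and any two copies $\mu_n^i,\mu_n^j$ of the system with arbitrary initial laws,
\[
\sup_t\E\,\W(\bar\mu_n^i(t),\pi^i)+\sup_t\E\,\W(\bar\mu_n^j(t),\pi^j)\ge\W(\pi^i,\pi^j)>0.
\]
Thus uniform propagation of chaos fails for all but at most one of these waves.
\end{enumerate}
\end{theorem}

\subsubsection{Proof Outline and Challenges}
The total mass of each type no longer solves a closed equation, so the speed is not known in advance. We shoot from the front of the wave, with the proportion of $+$ particles as the parameter. For large $v_+$, the sign of an explicit function decides whether the profile has total mass above or below one. We choose $\varphi$ so that this sign changes many times.

\section{Fluid Limit}
Let $\bar v=\max_av_a$. Let $\Gamma_t$ be a compound Poisson process with rate $\bar v$ and jump law $J$. It dominates the displacement of any particle. Let $Y$ have density $\Pp(Z>y)$ on $(0,\infty)$, so that
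\[
\E\int_0^Zh(y)\,dy=\E h(Y)\qquad\text{and}\qquad\E Y=\tfrac12\E Z^2.
\]

\subsection{Type Dynamics and Well-Posedness}
Put $\bar Q(u,u')=\int_0^1Q(u'+s(u-u'))\,ds$. This is a rate matrix, and
\begin{equation}\label{eq:lin}
R(u)-R(u')=(u-u')\bar Q(u,u').
\end{equation}
Let $\Phi_t$ be the flow of $\dot u=R(u)$. Since $R(u)=u\bar Q(u,0)$, the flow preserves $\Delta$ and $|u|$.

\begin{lemma}\label{lem:flow}
\begin{enumerate}[label=(\alph*)]
\item If $u,u'\in\Delta$ and $|u|=|u'|$, then $|\Phi_tu-\Phi_tu'|\le e^{-c_*t}|u-u'|$. Hence $M(r)$ is well defined.
\item $M'(r)$ is the unique invariant probability vector of $Q(M(r))$. It is Lipschitz in $r$, and $M_o'\ge c>0$.
\item For all $u,u'\in\Delta$,
$\big|\Phi_tu-\Phi_tu'-M(|u|)+M(|u'|)\big|\le C(1+t)e^{-c_*t}|u-u'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $B=\bar Q(u,u')$ is the sum of a rate matrix and the generator of resetting to $o$ at rate $c_*$. The latter acts as $-c_*$ on vectors whose coordinates sum to zero. So solutions of $\dot w=wB(t)$ with zero sum decay at rate $c_*$. With \eqref{eq:lin}, this gives (a).

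Writing $w=-\int_0^\infty wBe^{tB}dt$, we also obtain
\begin{equation}\label{eq:coer}
|wB|\ge c_*|w|\qquad\text{whenever }\textstyle\sum_aw_a=0.
\end{equation}
Hence $B$ has a unique invariant probability vector $\varpi$, which is Lipschitz in $B$. It satisfies $\varpi_o|B_{oo}|\ge c_*(1-\varpi_o)$. By \eqref{eq:lin}, $(M(r)-M(r'))/(r-r')$ is the invariant vector of $\bar Q(M(r),M(r'))$. This gives (b).

For (c), let $w_\infty=M(|u|)-M(|u'|)$ and $B(t)=\bar Q(\Phi_tu,\Phi_tu')$. The vector $z=\Phi_tu-\Phi_tu'-w_\infty$ has zero sum and solves $\dot z=zB(t)+w_\infty(B(t)-B(\infty))$. The last term is at most $Ce^{-c_*t}|u-u'|$ in norm.
\end{proof}

Equation \eqref{eq:MVE} is well posed. Indeed, the tail functions of probability measures on $E$ form a closed convex set in the supremum norm. For small $h>0$, the map $u\mapsto u-hu\operatorname{diag}(v)+hR(u)$ is order preserving on $\Delta$. So the Lipschitz map $\mathcal TU=U+h(\J U+R(U))$ sends this set to itself. Picard iteration for
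\[
U(t)=e^{-t/h}U(0)+h^{-1}\int_0^te^{-(t-s)/h}\,\mathcal TU(s)\,ds
\]
gives a unique solution in it.

Summing \eqref{eq:MVE} over types gives $0\le\partial_tr\le\bar v\,\E[r(x-Z)-r(x)]$. Thus the location under $S_t\mu$ lies stochastically between $X$ and $X+\Gamma_t$, where $X$ is the location under $\mu$. Also, $p^{S_t\mu}=\Phi_tp^\mu$ and $\frac d{dt}\bar x(S_t\mu)=v\cdot\Phi_tp^\mu$. In particular, every traveling wave has type masses $\rho$ and speed $\gamma>0$. Define
\[
\tS_t=\tau_{-\gamma t}S_t,\qquad\ell(\mu)=\bar x(\mu)+\int_0^\infty v\cdot(\Phi_tp^\mu-\rho)\,dt.
\]
Then
\begin{equation}\label{eq:mean}
|\bar x(\tS_t\mu)-\ell(\mu)|\le Ce^{-c_*t}.
\end{equation}

\subsection{The Difference of Two Solutions}
Let $\zeta(x)=\min\{1,(-x)_+\}$ and $\widehat U^\mu=U^\mu-\zeta p^\mu$. For $g:\R\to\R^I$, put $\|g\|_\theta=\int|g(x)|e^{\theta|x|}dx$. We also regard $g$ as a signed measure on $E$, with total mass $g(E)$. Define
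\[
d_\theta(\mu,\nu)=|p^\mu-p^\nu|+\|\widehat U^\mu-\widehat U^\nu\|_\theta.
\]
Integration by parts gives $\W\le d_0$. We have $|\widehat U^\mu(x)|\le\mu\{|x'|\ge|x|-1\}$, and $\int_{|x|>L}|\widehat U^\mu|=\Theta_L(\mu)$ for $L\ge1$. Hence convergence in $\W$ also implies convergence in $d_0$.

Given $\mu,\nu\in\Pone$, set
\[
\delta(t)=\Phi_tp^\mu-\Phi_tp^\nu,\qquad g(t)=\widehat U^{\tS_t\mu}-\widehat U^{\tS_t\nu},\qquad B(t,x)=\bar Q\big(U^{\tS_t\mu}(x),U^{\tS_t\nu}(x)\big).
\]
Consider the Markov process on $E$ that drifts at velocity $-\gamma$, jumps by $Z$ at rate $v_a$, and switches type according to $B(t,x)$. Let $\mathcal L_t$ be its generator and $P_{s,t}$ its transition kernel.

\begin{lemma}\label{lem:diff}
We have $|\delta(t)|\le e^{-c_*t}|\delta(0)|$, $g(t)(E)=\bar x(\tS_t\mu)-\bar x(\tS_t\nu)$, and
\begin{equation}\label{eq:duh}
g(t)=g(s)P_{s,t}+\int_s^t\Sigma(u)P_{u,t}\,du.
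\end{equation}
If $\theta\ge0$ and $\E Ze^{\theta Z}<\infty$, the source satisfies
\begin{equation}\label{eq:source}
\|\Sigma(t)\|_\theta\le C_\theta|\delta(t)|\big(m_\theta(\tS_t\mu)+m_\theta(\tS_t\nu)\big).
\end{equation}
In particular, $\mu\mapsto S_t\mu$ is continuous in $\Pone$, uniformly for $t$ in compact sets.
\end{lemma}
\begin{proof}
The first two claims follow from Lemma \ref{lem:flow}(a) and $\sum_a\delta_a=0$. By \eqref{eq:lin}, the function $W=g+\zeta\delta$ solves $\partial_tW=\gamma\partial_xW+\J W+WB$, and $\dot\delta=\delta B(t,-\infty)$. The first equation is the forward equation of $P_{s,t}$. In the original frame it is a linear differential equation with bounded coefficients, in both $L^1$ and $L^\infty$. So \eqref{eq:duh} holds with
\[
\Sigma=\zeta\delta\big(B(t,x)-B(t,-\infty)\big)+\J(\zeta\delta)+\gamma\zeta'\delta.
\]
Since $|B(t,x)-B(t,-\infty)|\le C(2-r^{\tS_t\mu}(x)-r^{\tS_t\nu}(x))$, we get \eqref{eq:source}. Continuity follows by taking $\theta=0$.
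\end{proof}

\subsection{The Error on a Bounded Time Interval}
Let $U^n$, $r^n$ and $p^n$ be associated with $\mu_n$. The drift of $U^n(x)$ is $\J U^n(x)+R^n(x)$, where
\[
R^n(x)=\frac1n\sum_{i:\,x_i>x}e_{\sigma_i}Q(u^i).
\]
The $i$th term equals $R(u^i+e_{\sigma_i}/n)-R(u^i)+O(n^{-2})$. These differences telescope when the particles are listed from front to back. Hence $\mathsf e(x)=R^n(x)-R(U^n(x))$ satisfies
\begin{equation}\label{eq:riem}
|\mathsf e(x)|\le\frac Cn\,r^n(x)\qquad\text{and}\qquad|\mathsf e(x)-\mathsf e(-\infty)|\le\frac Cn\big(1-r^n(x)\big).
\end{equation}

\begin{proposition}\label{prop:finite}
Fix $T$, and let $\mu_n(0)=\nu$ be deterministic. For $t\le T$:
\begin{enumerate}[label=(\alph*)]
\item $\E|p^n(t)-\Phi_tp^\nu|^2\le C_T/n$.
\item $\E\,\W(\mu_n(t),S_t\nu)$ tends to zero as $n\to\infty$, uniformly over $t\le T$ and over $\nu$ in any uniformly integrable family.
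\item If $\theta>0$ and $\E e^{4\theta Z}<\infty$, then $\E\,d_\theta(\mu_n(t),S_t\nu)^2\le C_{T,\theta}\,m_{4\theta}(\nu)/n$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in the original frame. Put $\delta=p^n-\Phi_tp^\nu$, $g=\widehat U^n-\widehat U^{S_t\nu}$ and $B=\bar Q(U^n,U^{S_t\nu})$. The martingale part of $p^n$ has second moment at most $C_T/n$. So (a) follows from \eqref{eq:riem} and Gr\"onwall's inequality.

As in Lemma \ref{lem:diff},
\[
g(t)=\int_0^t\big(\J g+gB+\Sigma+\mathsf e-\zeta\mathsf e(-\infty)\big)\,ds+N(t),
\]
where $\Sigma=\zeta\delta(B-B(-\infty))+\J(\zeta\delta)$, and $N(t,x)$ is the compensated sum of the jumps of $\widehat U^n(x)$. Mass moves only to the right, so $\|\Sigma\|_\theta\le C|\delta|\,m_\theta(\nu)$.

Let $b(x)=\Pp(|X|+\Gamma_T+Z\ge|x|-1)$, where $X$ is the location under $\nu$ and the summands are independent. A transition changes $\widehat U^n(x)$ by at most $2/n$. It does so only if the particle involved has $|x_i|\ge|x|-1$ just before or just after the transition. The expected number of such transitions by time $T$ is at most $Cnb(x)$. Hence
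\[
\E|N(t,x)|\le Cb(x)\qquad\text{and}\qquad\E|N(t,x)|^2\le Cb(x)/n.
\]
By \eqref{eq:riem}, $|\mathsf e(x)-\zeta(x)\mathsf e(-\infty)|\le\frac Cn\mu_n\{|x'|\ge|x|-1\}$, so this term obeys the same two bounds. Apply Gr\"onwall's inequality to $\|g\|_\theta$ pathwise, and then Minkowski's inequality. For $j\in\{1,2\}$ this gives
\[
\big(\E\,d_\theta(\mu_n(t),S_t\nu)^j\big)^{1/j}\le\frac{Cm_\theta(\nu)}{\sqrt n}+C\int\min\Big\{\sqrt{b(x)/n},\ b(x)^{1/j}\Big\}e^{\theta|x|}\,dx.
\]
For (b), take $j=1$ and $\theta=0$. For (c), take $j=2$ and use $b(x)\le Cm_{4\theta}(\nu)e^{-4\theta|x|}$.
\end{proof}

\section{Long-Time Behavior}
\subsection{A Tail Bound Uniform in $n$ and $t$}
\begin{proposition}\label{prop:tail}
Suppose that \eqref{F} holds and $\E Z^2<\infty$. There are $n_0$, $\kappa>0$ and an integrable random variable $\xi$ with the following property. Let $\psi(z)=\E(z+\xi)_+$. For $n\ge n_0$, every deterministic $\mu_n(0)=\nu$, and all $t,L\ge0$,
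\begin{equation}\label{eq:tail}
\E\,\Theta_{2L}(\bar\mu_n(t))\le16\int\psi(|x|-L-\kappa t)\,d\nu+32\,\psi(1-L).
\end{equation}
The same bound holds for $\Theta_{2L}(\ol{S_t\nu})$, for every $\nu\in\Pone$. If $Z$ has an exponential moment, so does $|\xi|$.
\end{proposition}
\begin{proof}
By \eqref{F}, we can fix $\kappa>0$ with $\gamma r-f(r)\ge8\kappa r(1-r)$ on $[0,1]$. The parameters $T,\eps,\omega,n_0$ below will be chosen in that order.

\emph{Step 1: the test function.} Let $\xi=\xi_0+Y_1+\dots+Y_G$, with all variables independent. Here $\xi_0$ has density $\frac\omega2e^{-\omega|x|}$, the $Y_j$ are copies of $Y$, and $\Pp(G=j)=\eps(1+\eps)^{-j-1}$ for $j\ge0$. The integrability claims for $\xi$ follow from those for $Y$. Since $\E\xi\ge0$, we have $\psi(z)\ge z_+$.

Put $\chi(z)=\psi'(z)=\Pp(z+\xi>0)$. The density of $\xi_0$ gives the first inequality below, and integration gives the other two:
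\begin{equation}\label{eq:chi1}
|\chi''|\le\omega\chi',\qquad\chi'\le\omega\chi,\qquad\chi\le\omega\psi.
\end{equation}
Moreover,
\begin{equation}\label{eq:chi2}
\E\chi(z+Y)\le(1+\eps)\chi(z),\qquad\chi(z)\ge\E\chi(z-Y)\ge(1-\eps)\chi(z).
\end{equation}
The first bound holds because $\Pp(G=j)=(1+\eps)\Pp(G=j+1)$. The last follows from $\chi(z-y)\ge e^{-\omega y}\chi(z)$, once $\omega$ is so small that $\E e^{-\omega Y}\ge1-\eps$.

\emph{Step 2: the corrector.} For $u\in\Delta$, define
\[
\eta(u)=\int_0^T\Big(1-\frac sT\Big)v\cdot\Phi_su\,ds\qquad\text{and}\qquad f_T(u)=\frac1T\int_0^Tv\cdot\Phi_su\,ds.
\]
Then $\eta\in C^3$ and $\eta(0)=f_T(0)=0$. Integration by parts and Lemma \ref{lem:flow}(c) give
\begin{equation}\label{eq:corr}
\nabla\eta\cdot R=f_T-v\cdot u,\qquad\big|f_T(u)-f_T(u')-f(|u|)+f(|u'|)\big|\le\frac CT|u-u'|.
\end{equation}
We drop the superscript $n$ and treat the two tails with a sign $\vs=\pm1$. Put
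\[
U^+=U,\quad U^-=p-U,\quad r^\vs=|U^\vs|,\quad\eta^+=\eta(U),\quad\eta^-=\eta(U)-\eta(p).
\]
For a reference point $b$, write $z=\vs(x-b)$, and define
\[
V=\int\psi(z)\,d\mu_n+\int\chi'(z)\eta^\vs(x)\,dx,\qquad X=\int\chi(z)\,d\mu_n=\int\chi'(z)r^\vs(x)\,dx.
\]
We have $|\eta^\vs|\le C_Tr^\vs$ and $X\le\omega\int\psi(z)\,d\mu_n$. So, for small $\omega$,
\begin{equation}\label{eq:comp}
\frac12\int\psi(z)\,d\mu_n\le V\le2\int\psi(z)\,d\mu_n.
\end{equation}

\emph{Step 3: the drift.} Let $b$ be an adapted Lipschitz path with $|\dot b|\le\gamma+3\kappa$. The drift $\mathcal GV$ of $V$ has four parts.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item By \eqref{eq:chi2}, spatial jumps contribute to the first term of $V$ the amount
\[
\vs\int v_a\E\chi(z+\vs Y)\,d\mu_n\le\vs\int\chi'(z)\,v\cdot U^\vs\,dx+\bar v\eps X.
\]
\item A jump of particle $i$ leaves $p$ fixed and changes $U$ by $e_{\sigma_i}/n$ on $[x_i,x_i+Z)$. So spatial jumps contribute to the second term at most $C_T\int\E\chi'(z+\vs Y)\,d\mu_n\le C_T\omega X$.
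\item By \eqref{eq:chi1}, the motion of $b$ contributes at most $-\vs\dot bX+C_T\omega X$.
\item Type changes affect only $\eta^\vs$. For $\vs=+1$, Taylor's formula and \eqref{eq:riem} show that their contribution to the drift of $\eta^+(x)$ is $(\nabla\eta\cdot R)(U)+O_T(r^+/n)$.

For $\vs=-1$, consider a type change with increment $d=(e_{a'}-e_a)/n$. If $x_i\le x$, it changes $\eta^-(x)$ by $-\nabla\eta(p)\cdot d+O_T(n^{-2})$, and there are $nr^-$ such particles. If $x_i>x$, it changes $\eta^-(x)$ by $(\nabla\eta(U)-\nabla\eta(p))\cdot d+O_T(r^-n^{-2})$. The total contribution is therefore
\[
-\nabla\eta(p)\cdot\big(R^n(-\infty)-R^n(x)\big)+\big(\nabla\eta(U)-\nabla\eta(p)\big)\cdot R^n(x)+O_T(r^-/n).
\]
By \eqref{eq:riem}, this equals $(\nabla\eta\cdot R)(U)-(\nabla\eta\cdot R)(p)+O_T(r^-/n)$.
\end{enumerate}
By \eqref{eq:corr}, the main terms in (1) and (4) add up to $\int\chi'(z)f_T(U)\,dx$ when $\vs=+1$. When $\vs=-1$, they add up to $\int\chi'(z)(f_T(U)-f_T(p))\,dx$. Thus, in both cases,
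\[
\mathcal GV\le\int\chi'(z)\big(f(r)-\gamma r\big)dx-\vs(\dot b-\gamma)X+\Big(\frac CT+\bar v\eps+C_T\omega+\frac{C_T}n\Big)X.
\]
Choose the parameters so that the last bracket is at most $\kappa$ for $n\ge n_0$. Then
\begin{equation}\label{eq:drift}
\mathcal GV\le-8\kappa\int\chi'(z)\,r(1-r)\,dx-\vs(\dot b-\gamma)X+\kappa X.
\end{equation}

\emph{Step 4: following the median.} Let $\mathrm{med}_s=\inf\{x:r(s,x)\le\frac12\}$, and let $\mathrm{cl}$ be the projection of $\R$ onto $[-1,1]$. Define
\[
\dot y_s=\gamma+2\kappa\,\mathrm{cl}(\mathrm{med}_s-y_s),\qquad y_0=0.
\]
For $s\le t$, take $b_s=y_s+\vs l_s$, where $l_s=L+\kappa(t-s)$. Then \eqref{eq:drift} reads
\[
\mathcal GV\le-8\kappa\int\chi'(z)\,r(1-r)\,dx+2\kappa\big[1-\mathrm{cl}\big(\vs(\mathrm{med}_s-y_s)\big)\big]X.
\]
If $\vs(\mathrm{med}_s-y_s)\ge1$, this is non-positive. Otherwise $r^\vs\le\frac12$ wherever $z>1-l_s$, and so
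\[
\int\chi'(z)\,r(1-r)\,dx\ge\tfrac12\big(X-\chi(1-l_s)\big).
\]
In either case $\mathcal GV\le4\kappa\chi(1-l_s)$, whose integral over $[0,t]$ is at most $4\psi(1-L)$. Dynkin's formula applies because the rates are bounded, $V$ grows linearly and $\E Z<\infty$. With \eqref{eq:comp}, it gives
\[
\E\int\big(\vs(x-y_t)-L\big)_+\,d\mu_n(t)\le4\int\psi(|x|-L-\kappa t)\,d\nu+8\psi(1-L).
\]
Add the bounds for the two signs. By Jensen's inequality, $\Theta_{2L}(\bar\mu)\le2\int(|x-y|-L)_+\,d\mu$ for every $\mu$ and $y$. This proves \eqref{eq:tail}.

Along a solution of \eqref{eq:MVE}, the chain rule gives the same four contributions to $dV/ds$, without the terms of order $1/n$. The rest of the argument is unchanged.
\end{proof}

\subsection{Loss of Memory}
\begin{lemma}\label{lem:doeb}
\begin{enumerate}[label=(\alph*)]
\item For every $L$ there is $\beta_L\in(0,1)$ such that, for every pair of solutions, every $t\ge0$ and every $g\in L^1(E)$,
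\[
\|gP_{t,t+1}\|_0\le(1-\beta_L)\|g\|_0+2\beta_L\int_{|x|>L}|g|\,dx+|g(E)|.
\]
\item Fix $n$, and let $P^n_t$ be the semigroup of the centered system. Let $\mathcal N$ be a family of initial laws such that $\{\lambda P^n_t:\lambda\in\mathcal N,\ t\ge0\}$ is tight. Then $\sup_{\lambda,\lambda'\in\mathcal N}\|\lambda P^n_t-\lambda'P^n_t\|_{TV}\to0$. This part does not use Assumption \ref{A3}.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose a Markov kernel $P$ satisfies $P(y,\cdot)\ge\beta\phi$ for all $y\in K$, where $\phi$ is a probability measure. For a signed measure $g$ of total mass $m$, the images of $g_+$ and $g_-$ share the component $\beta\min\{g_+(K),g_-(K)\}\phi$. Also, $2\min\{g_+(K),g_-(K)\}\ge\|g\|-2|g|(K^c)-|m|$, where $\|g\|$ is the total variation norm. Hence
\begin{equation}\label{eq:doeb}
\|gP\|\le(1-\beta)\|g\|+2\beta|g|(K^c)+\beta|m|.
\end{equation}

The density of $J*J$ is bounded below on some interval. So, for some $j$, the density of $J^{*j}$ is bounded below on an interval of length $2L+1$. Construct the process in (a) by thinning Poisson clocks. Consider the event that, in the first half of the time interval, it makes no spatial jump and its type becomes or remains $o$, and that in the second half its switching clock is silent and it jumps exactly $j$ times. By Assumption \ref{A2}, this event has probability bounded below, and it is independent of the jump lengths. So the laws at time $t+1$, from all starting points with $|x|\le L$, dominate a fixed multiple of Lebesgue measure on a common unit interval, with type $o$. Now \eqref{eq:doeb} gives (a).

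Requiring this event of all $n$ particles, and then centering, gives a minorization of $P_1^n$ on $K=\{\max_i|x_i|\le L\}$. Iterating \eqref{eq:doeb} bounds the upper limit in (b) by $4\sup_{\lambda,t}\lambda P_t^n(K^c)$. Let $L\to\infty$.
\end{proof}

The next result does not assume \eqref{F} or finite variance.

\begin{proposition}\label{prop:attract}
Let $\K\subset\Pone$ be non-empty, and suppose that $\{\ol{S_t\mu}:\mu\in\K,\ t\ge0\}$ is uniformly integrable. Then there is a unique centered traveling wave $\pi$, and $\sup_{\mu\in\K}\W(\ol{S_t\mu},\pi)\to0$.
\end{proposition}
\begin{proof}
Translate each $\mu\in\K$ so that $\ell(\mu)=0$. By \eqref{eq:mean}, $\epsilon_L:=\sup_{\mu,t}\Theta_L(\tS_t\mu)\to0$. For $\mu,\nu\in\K$ and $L\ge1$, Lemmas \ref{lem:diff} and \ref{lem:doeb}(a) give $\|g(t)\|_0\le C$ and
\[
\|g(t+1)\|_0\le(1-\beta_L)\|g(t)\|_0+4\beta_L\epsilon_L+Ce^{-c_*t}.
\]
Iterate this inequality, and then let $L\to\infty$. We obtain
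\begin{equation}\label{eq:merge}
\sup_{\mu,\nu\in\K}\W(\ol{S_t\mu},\ol{S_t\nu})\to0.
\end{equation}
Applied to the family $\{S_s\mu:s\ge0\}$, this shows that $\ol{S_t\mu}$ is Cauchy in the complete space $\Pone$. By continuity of $S_t$, its limit $\pi$ satisfies $\ol{S_t\pi}=\pi$ for all $t$. Then $p^\pi=\rho$, so the mean moves at speed $\gamma$ and $\pi$ is a wave. Finally, apply \eqref{eq:merge} to $\K\cup\{\pi'\}$, where $\pi'$ is any centered wave.
\end{proof}

\subsection{Necessity of the Flocking Condition}
\begin{proposition}\label{prop:nec}
If a traveling wave exists, then \eqref{F} holds and $\E Z^2<\infty$.
\end{proposition}
\begin{proof}
Let $V$ be the tail function of the wave. By \eqref{eq:MVE} and $\gamma>0$, it is Lipschitz, hence $C^1$, and
\begin{equation}\label{eq:wave}
\gamma V'+\J V+R(V)=0.
\end{equation}
Sum over types and integrate over $(x,\infty)$. This gives
\[
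\gamma|V(x)|=\sum_av_a\E V_a(x-Y)\ge v_oV_o(x_0)\,\Pp(Y\ge x-x_0).
\]
Choose $x_0$ with $V_o(x_0)>0$. Since $|V|$ is integrable at $+\infty$, we get $\E Y<\infty$, that is, $\E Z^2<\infty$.

Fix $s\in(0,1)$ and let $W=V-M(s)$. Then $\gamma W'+\J W+WB=0$, where $B=\bar Q(V,M(s))$. Write $W^+$ for the coordinate-wise positive part. Since $B$ is a rate matrix, $\sum_a\one_{\{W_a>0\}}(WB)_a\le0$. Since $W_a$ is non-increasing,
\[
\one_{\{W_a>0\}}(\J W)_a=(\J W^+)_a-v_a\one_{\{W_a\le0\}}\E W_a^+(\cdot-Z).
\]
Multiply the $a$th equation by $\one_{\{W_a>0\}}$, sum over $a$, and integrate over $\R$. The limits of $W^+$ at $-\infty$ and $+\infty$ are $\rho-M(s)$ and $0$. Therefore
\[
0\le-\gamma(1-s)+\big(\gamma-f(s)\big)-v_o\int_{\{W_o\le0\}}\E W_o^+(x-Z)\,dx.
\]
If $W_o(x)=0$, the last integral equals $\E W_o^+(x-Y)$. Also, $\Pp(Y\ge\frac12)\ge\frac12$. Hence
\begin{equation}\label{eq:kato}
\gamma s-f(s)\ge\frac{v_o}2\big[V_o(x-\tfrac12)-V_o(x)\big]\qquad\text{whenever }V_o(x)=M_o(s).
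\end{equation}
By Lemma \ref{lem:flow}(b), $M_o$ is a bi-Lipschitz map of $[0,1]$ onto $[0,\rho_o]$. Taking the smallest $x$ with $V_o(x)=M_o(s)$ gives $f(s)<\gamma s$. It follows that $f'(0)\le\gamma\le f'(1)$.

Suppose $f'(0)=\gamma$. As $f'$ is Lipschitz, \eqref{eq:kato} gives $V_o(x-\frac12)-V_o(x)\le CV_o(x)^2$ whenever $0<V_o(x)<\rho_o$. By continuity, $V_o$ cannot have a first zero. So $1/V_o(x)\le1/V_o(x-\frac12)+C$ for large $x$. Thus $V_o(x)\ge c/x$ for large $x$, contradicting the finite first moment.

Suppose $f'(1)=\gamma$, and put $H=\rho_o-V_o$. Then $H(x)-H(x-\frac12)\le CH(x)^2$ whenever $0<H(x)<\rho_o$. If $H(x)$ is small and positive, then $H(x-\frac12)>0$ and $1/H(x-\frac12)\le1/H(x)+2C$. Iterating gives $H(x-j/2)\ge c/j$, which is the same contradiction.
\end{proof}

\subsection{Uniform Chaos and Interchange of Limits}
\begin{proof}[Proof of Theorem \ref{thm:crit}]
Proposition \ref{prop:nec} is the implication (ii)$\Rightarrow$(i). Taking $\mu$ to be a point mass shows that (iv)$\Rightarrow$(iii).

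(iii)$\Rightarrow$(ii). Let $\epsilon_n$ be the supremum in \eqref{eq:UPC}. For each $t$, some centered $n$-point empirical measure lies within $\epsilon_n$ of $\ol{S_t\mu}$. Let $F_{n,t}$ be the quantile function of its spatial marginal. Then
\[
\|F_{n,t}-F_{n+1,t}\|_{L^1(0,1)}\le\epsilon_n+\epsilon_{n+1}.
\]
The function $F_{n,t}$ jumps only at the points $j/n$. Each of these lies in a different interval $(\frac j{n+1},\frac{j+1}{n+1})$, at distance at least $\frac1{n(n+1)}$ from its ends, and $F_{n+1,t}$ is constant on that interval. So the total variation of $F_{n,t}$ is at most $L_n:=n(n+1)(\epsilon_n+\epsilon_{n+1})$. As $F_{n,t}$ has mean zero, $|F_{n,t}|\le L_n$. Therefore $\Theta_{L_n}(\ol{S_t\mu})\le\epsilon_n$ for all $t$. The centered orbit is thus uniformly integrable, and Proposition \ref{prop:attract} gives a wave.

(i)$\Rightarrow$(iv). We have $\psi(z-2L)\le(z-L)_++\psi(-L)$, and $\psi(-\infty)=0$. So, by Proposition \ref{prop:tail}, the centered orbits of any uniformly integrable family are uniformly integrable. Proposition \ref{prop:attract} therefore applies to every such family. Since $\E\,\W(\mu_n(0),\mu)\to0$, Proposition \ref{prop:tail} also gives, for some $n_1$,
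\[
\epsilon(L):=\sup_{n\ge n_1}\sup_{t\ge0}\E\,\Theta_L(\bar\mu_n(t))\xrightarrow[L\to\infty]{}0.
\]
Fix $\eps>0$, and choose $L_j$ with $\epsilon(L_j)\le\eps4^{-j}$. Let $\K$ consist of the centered measures with $\Theta_{L_j}\le2^{-j}$ for all $j\ge1$. This family is uniformly integrable, and $\Pp(\bar\mu_n(t)\notin\K)\le\eps$ for all $t$ and $n\ge n_1$. Choose $T$ such that $\W(\ol{S_t\nu},\pi)\le\eps$ for all $t\ge T$ and $\nu\in\K\cup\{\mu\}$.

Put $D_n(t)=\W(\bar\mu_n(t),\ol{S_t\mu})$. For $t\ge T$, condition on the state at time $t-T$ and apply Proposition \ref{prop:finite}(b). For $t\le T$, apply that proposition from time $0$, together with the continuity of $S_t$. We get
\[
\limsup_n\sup_{t\ge0}\Pp\big(D_n(t)>3\eps\big)\le\eps.
\]
Since $D_n(t)\le C+L+\Theta_L(\bar\mu_n(t))$, it follows that
\[
\limsup_n\sup_t\E D_n(t)\le3\eps+(C+L)\eps+\epsilon(L).
\]
Let $\eps\to0$, and then $L\to\infty$.
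\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inter}]
Part (a) follows from Propositions \ref{prop:tail} and \ref{prop:attract}.

(b) For $n\ge n_0$ and any initial state $y$, \eqref{eq:tail} shows that the family $\{\delta_yP_s^n:s\ge0\}$ is tight. By Lemma \ref{lem:doeb}(b), $\delta_yP_t^n$ is Cauchy in total variation, and its limit does not depend on $y$. This limit is the unique stationary law.

(c) Start the particles independently from an atomless $\mu\in\Pone$. By Fatou's lemma,
\begin{equation}\label{eq:fatou}
\E_{\Pi_n}\W(\bar\mu_n,\pi)\le\liminf_{t\to\infty}\E\,\W(\bar\mu_n(t),\pi).
\end{equation}
The right side tends to zero by \eqref{eq:UPC} and (a). Almost surely no ties ever occur, so the law at each time is exchangeable, and hence so is $\Pi_n$. Convergence of the marginals is then equivalent to convergence of the empirical measure \cite[Proposition I.2.2]{Szn91}.

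(d) In stationarity, let $a=(\E|p^n-\rho|^2)^{1/2}$. Lemma \ref{lem:flow}(a) and Proposition \ref{prop:finite}(a) give $a\le e^{-c_*}a+Cn^{-1/2}$. Thus $a^2\le C/n$. Stationarity also gives $\E R^n(-\infty)=0$. By \eqref{eq:riem} and Taylor's formula at $\rho$, we get $|(\E p^n-\rho)Q(\rho)|\le C/n$. Now apply \eqref{eq:coer}.
\end{proof}

\section{The Optimal Rate}
Throughout this section, \eqref{F} holds and $Z$ has an exponential moment. Fix $\vt_0>0$ with $\E e^{\vt_0Z}+\E e^{\vt_0\xi}<\infty$. For $0<\vt\le\vt_0$ we have $\psi(z)\le Ce^{\vt z}$. Integrating \eqref{eq:tail} against $e^{\vt L/2}dL$ gives
\begin{equation}\label{eq:expm}
\E\,m_{\vt/4}(\bar\mu_n(t))\le C\big(1+e^{-\vt\kappa t}\,\E\,m_\vt(\mu_n(0))\big).
\end{equation}
The same bound holds for solutions of the MVE.

\subsection{Exponential Stability of the MVE}
\begin{proposition}\label{prop:stab}
For each $\vt\in(0,\vt_0]$ there are $\theta\in(0,\vt/4]$ and $C,\lambda>0$ such that, for all $\mu,\nu$ and $t\ge0$,
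\[
\W(\ol{S_t\mu},\ol{S_t\nu})\le CK^{1/2}e^{-\lambda t}\,d_\theta(\mu,\nu),\qquad\text{where }K=m_\vt(\mu)+m_\vt(\nu).
\]
\end{proposition}
\begin{proof}
Assume $K<\infty$, and write $d=d_\theta(\mu,\nu)$.

\emph{Step 1: alignment.} Let $h=-\ell(\mu)$ and $h'=-\ell(\nu)$, and put $\mu'=\tau_h\mu$ and $\nu'=\tau_{h'}\nu$. We have $|h-h'|\le Cd$. By Jensen's inequality, $e^{\theta|h|}$, $e^{\theta|h'|}$ and $m_\theta(\nu)$ are at most $CK^{\theta/\vt}$. From the definition of $d_\theta$,
\[
d_\theta(\tau_h\mu,\tau_h\nu)\le C_\theta e^{\theta|h|}d,\qquad d_\theta(\tau_h\nu,\tau_{h'}\nu)\le|h-h'|\,e^{\theta(|h|\vee|h'|)}m_\theta(\nu).
\]
Hence $d_\theta(\mu',\nu')\le CK^{2\theta/\vt}d$. Let $g,\delta,B,\Sigma$ now refer to $\mu'$ and $\nu'$. Since $\ell(\mu')=\ell(\nu')$,
\begin{equation}\label{eq:mass}
|g(t)(E)|=\Big|\int_t^\infty v\cdot\delta(s)\,ds\Big|\le Ce^{-c_*t}d.
\end{equation}
By \eqref{eq:mean} and \eqref{eq:expm},
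\begin{equation}\label{eq:loc}
m_{\vt/4}(\tS_t\mu')+m_{\vt/4}(\tS_t\nu')\le C(1+Ke^{-\vt\kappa t}).
\end{equation}
Fix $\eps>0$, small in terms of the gaps $\gamma-f'(0)$ and $f'(1)-\gamma$. Then there are constants $t_1$ and $L_0$, independent of $K$ and $\theta$, with the following property. For $t\ge t_0:=t_1+(\vt\kappa)^{-1}\log K$, the matrix $B(t,x)$ is within $\eps$ of $Q(0)$ when $x\ge L_0$, and within $\eps$ of $Q(\rho)$ when $x\le-L_0$.

\emph{Step 2: times up to $t_0$.} In time $t$, the process with kernel $P$ moves by at most $\gamma t+\Gamma_t$. So $P_{s,t}$ increases $\|\cdot\|_\theta$ by a factor of at most $e^{C_1\theta(t-s)}$, with $C_1$ independent of $\theta\le\vt/4$. By \eqref{eq:source}, \eqref{eq:loc} and Jensen's inequality, $\|\Sigma(t)\|_\theta\le CK^{4\theta/\vt}e^{-c_*t}d$. Thus, if $\theta$ is small enough, \eqref{eq:duh} gives
\begin{equation}\label{eq:early}
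\|g(t)\|_\theta\le Ce^{C_1\theta t_0}K^{4\theta/\vt}d\le CK^{1/4}d\qquad(t\le t_0).
\end{equation}

\emph{Step 3: a Lyapunov function.} By Lemma \ref{lem:flow}(b), there are vectors $k^\pm$ such that, for all $a$,
\[
v_a+\sum_bq_{ab}(0)k_b^+=f'(0),\qquad v_a+\sum_bq_{ab}(\rho)k_b^-=f'(1).
\]
Let $w^\pm(x,a)=e^{\pm\theta x}(1\pm\theta k_a^\pm)$ and $w=w^++w^-$. For small $\theta$, the function $w$ is comparable to $e^{\theta|x|}$, and
\[
\mathcal L_tw^\pm(x,a)=\pm\theta e^{\pm\theta x}\Big[v_a-\gamma+\sum_bB_{ab}(t,x)k_b^\pm+O(\theta)\Big].
\]
Let $t\ge t_0$. For $w^+$ and $x\ge L_0$, the bracket is $f'(0)-\gamma+O(\eps+\theta)<0$. For $w^-$ and $x\le-L_0$, it is $f'(1)-\gamma+O(\eps+\theta)>0$. On the complementary half-lines, $w^\pm$ and $\mathcal L_tw^\pm$ are bounded. Fix $\theta$ small enough for all of the above. Then $\mathcal L_tw\le-cw+C$. Writing $\|g\|_w=\int w\,d|g|$, we obtain constants $\alpha<1$ and $C_2$ with
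\[
\|gP_{t,t+1}\|_w\le\alpha\|g\|_w+C_2\|g\|_0\qquad(t\ge t_0).
\]

\emph{Step 4: contraction.} We argue as in \cite{HM11}. Choose $L$ with $\alpha+4C_2\sup_{|x|>L}w^{-1}<1$, and put $\mathsf N(g)=\|g\|_0+\frac{\beta_L}{2C_2}\|g\|_w$. Adding the last display to Lemma \ref{lem:doeb}(a) gives $\mathsf N(gP_{t,t+1})\le\alpha'\mathsf N(g)+|g(E)|$ for some $\alpha'<1$. For $t\ge t_0$, the right side of \eqref{eq:loc} is bounded. So \eqref{eq:duh}, \eqref{eq:source} and \eqref{eq:mass} give
\[
\mathsf N(g(t+1))\le\alpha'\mathsf N(g(t))+Ce^{-c_*t}d.
\]
Together with \eqref{eq:early}, this yields $\|g(t)\|_\theta\le CK^{1/4}e^{-\lambda(t-t_0)}d$ for all $t\ge0$ and all small $\lambda>0$. Take $\lambda\le\min\{c_*,\vt\kappa/4\}$, so that $e^{\lambda t_0}\le CK^{1/4}$. Finally, $\W(\ol{S_t\mu},\ol{S_t\nu})\le2(|\delta(t)|+\|g(t)\|_0)$.
\end{proof}

\subsection{Summing the Errors}
\begin{proof}[Proof of Theorem \ref{thm:rate}]
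Choose $\vt\le\vt_0/4$ with $m_{4\vt}(\mu)<\infty$. By \eqref{eq:expm} with $4\vt$ in place of $\vt$,
\[
\sup_{n\ge n_0}\sup_{t\ge0}\E\,m_\vt(\bar\mu_n(t))\le C\qquad\text{and}\qquad\sup_{t\ge0}m_\vt(\ol{S_t\mu})\le C.
\]
Hence $m_\vt(\pi)<\infty$. Proposition \ref{prop:stab} with $\nu=\pi$ gives the first estimate.

For the second, let $s_j=j\wedge t$ and $\nu_j=\mu_n(s_j)$. Put $\nu_0'=\mu$, and $\nu_j'=S_{s_j-s_{j-1}}\nu_{j-1}$ for $j\ge1$. Then
\[
\W\big(\bar\mu_n(t),\ol{S_t\mu}\big)\le\sum_{j=0}^{\lceil t\rceil}\W\big(\ol{S_{t-s_j}\nu_j},\ol{S_{t-s_j}\nu_j'}\big).
\]
For $j\ge1$, condition on the past at time $s_{j-1}$, and translate both measures by $-\bar x(\nu_{j-1})$. By domination by $\Gamma_1$, the constant $K$ of Proposition \ref{prop:stab} has conditional mean at most $Cm_\vt(\bar\nu_{j-1})$. By Proposition \ref{prop:finite}(c), $d_\theta(\nu_j,\nu_j')^2$ has conditional mean at most $Cm_\vt(\bar\nu_{j-1})/n$. The Cauchy--Schwarz inequality now bounds the mean of the $j$th term by $Ce^{-\lambda(t-s_j)}n^{-1/2}$.

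The same bound holds for $j=0$. Indeed, $\widehat U^{\nu_0}(x)$ is an average of $n$ independent vectors with mean $\widehat U^\mu(x)$ and second moment at most $Ce^{-\vt|x|}$, and $p^{\nu_0}$ is an average of bounded ones. So $\E\,d_\theta(\nu_0,\mu)^2\le C/n$. Summing over $j$ proves the second estimate, and \eqref{eq:fatou} gives the stationary upper bound.

For the lower bound, first note that $\rho_o<1$. Otherwise $M(r)=re_o$ by monotonicity, and $f$ would be linear. In stationarity, let
\[
N=p_o^n(1)-p_o^n(0)-\int_0^1R_o^n(s,-\infty)\,ds.
\]
This is the value at time $1$ of a martingale with jumps $\pm1/n$. These occur at a total rate between $c_*n(1-p_o^n)$ and $Cn$. So $\E N^2\ge c/n$ for large $n$, and $\E N^4\le C/n^2$ by the Burkholder--Davis--Gundy inequality. H\"older's inequality gives $\E|N|\ge cn^{-1/2}$. On the other hand, $R(\rho)=0$ and \eqref{eq:riem} give $\E|N|\le C\,\E|p^n-\rho|+C/n$. Since $|p^n-\rho|\le2\W(\bar\mu_n,\pi)$, the proof is complete.
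\end{proof}

\section{Coexisting Traveling Waves}\label{sec:many}
We now consider the model \eqref{eq:BN} with $Z\sim\operatorname{Exp}(1)$, $v_-=0$ and $v_+=v$. Let $\varphi$ be non-decreasing and $1$-Lipschitz, with $\varphi=0$ on $[0,a_0]$ for some $a_0>0$ and $\|\varphi\|_\infty<\alpha^+$. Extend it by a constant beyond $1$. With $\Psi(u)=\int_0^u\varphi$, define for $p\in(0,1)$
\[
G(p)=\frac{\alpha^-}p-\frac{\alpha^+}{1-p}+\frac{\Psi(p)}{p^2}+\frac{\Psi(1-p)}{(1-p)^2}.
\]

\subsection{A Shooting Argument}
\begin{proposition}\label{prop:shoot}
Suppose that $\alpha^-/(\alpha^++\alpha^-)<p_1<p_2<1$ and $G(p_1)G(p_2)<0$. For all large $v$, there is a traveling wave with exponentially decaying tails whose $+$ mass $p$ lies in $(p_1,p_2)$ and whose speed is $vp$.
\end{proposition}
\begin{proof}
For $p\in[p_1,p_2]$, put $\gamma=vp$ and $k=(1-p)/p$. Consider the system, in a variable $y$,
\begin{equation}\label{eq:ode}
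\dot u_\pm=g_\pm,\qquad\gamma\dot g_-=\beta^+g_+-\beta^-g_-,\qquad\dot g_++\dot g_-=g_--kg_+,
\end{equation}
where $\beta^+=\alpha^+-\varphi(u_-)$ and $\beta^-=\alpha^-+\varphi(u_+)$.

\emph{Step 1: a family of positive solutions.} The equations for $g=(g_+,g_-)$ are linear, with bounded coefficients and positive off-diagonal entries. Their determinant is $(k\beta^--\beta^+)/\gamma$. While $|u|\le a_0$, the coefficients are constant, and the determinant is negative because $p>\alpha^-/(\alpha^++\alpha^-)$. So there is an eigenvalue $\lambda>0$ with a positive eigenvector $e$, $|e|=1$, both continuous in $p$. Set $u(y)=a_0e^{\lambda y}e$ for $y\le0$, and continue the solution to $y>0$. It is global, $g$ stays positive, and it depends continuously on $p$. Let
\[
r(y)=|u(y)|,\qquad r^*(p)=\lim_{y\to\infty}r(y)\in(0,\infty].
\]
The ratio $z=g_+/g_-$ satisfies
\begin{equation}\label{eq:ric}
\dot z=1-kz+\gamma^{-1}(1+z)(\beta^--\beta^+z).
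\end{equation}

\emph{Step 2: the sets $\{r^*>1\}$ and $\{r^*<1\}$ are open.} The first is open by continuous dependence.

Suppose $r^*(p)<\infty$. We claim that $\beta^+<k\beta^-$ at some point $y_1$. For $y\le0$, we have $g_--kg_+=\lambda|g|>0$, so $z<1/k$. If the claim failed, \eqref{eq:ric} would keep $z\le1/k$ forever. Then $|g|$ would be non-decreasing and $r^*=\infty$, a contradiction.

Choose $b$ with $1/\beta^-(y_1)<b<k/\beta^+(y_1)$, and let $F=|g|+b\gamma g_-$. Along the solution, $\beta^-$ is non-decreasing and $\beta^+$ is non-increasing. So there is $\eps>0$ such that, for $y\ge y_1$,
\[
\dot F=(1-b\beta^-)g_--(k-b\beta^+)g_+\le-\eps|g|.
\]
Hence $g$ decays exponentially, and $r^*\le r(y)+F(y)/\eps$ for $y\ge y_1$. The same bound holds for all nearby $p$, with the same $y_1$, $b$ and $\eps$. If $r^*(p)<1$, fix $y$ so large that its right side is less than $1$. This remains true for nearby $p$.

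\emph{Step 3: large $v$.} There is $C$ such that, for all large $v$, the right side of \eqref{eq:ric} is positive at $z=1/k-C/v$ and negative at $z=1/k+C/v$. For $y\le0$, $z$ is the unique positive zero of this right side, which is a concave quadratic that is positive at $0$. So $|z-1/k|\le C/v$ for all $y$. Taking $r$ as the independent variable, we get $du_+/dr=p+O(1/v)$. Integrating the second equation of \eqref{eq:ode} gives, for $r\le1$,
\[
\gamma g_-=H(r)+O(r/v),
\]
where
\[
H(r)=\int_0^r\Big[p\big(\alpha^+-\varphi((1-p)s)\big)-(1-p)\big(\alpha^-+\varphi(ps)\big)\Big]ds.
\]
The function $H$ is concave, with $H(0)=0$ and $H(1)=-p(1-p)G(p)$. Let $p\in\{p_1,p_2\}$ and let $v$ be large. If $G(p)>0$, then $r$ cannot approach $1$, because $g_->0$. So $r^*<1$. If $G(p)<0$, then $\gamma\dot r\ge\gamma g_-\ge\frac12H(1)r$ while $r\le1$. So $r^*>1$. By Step 2 and connectedness, $r^*(p)=1$ for some $p\in(p_1,p_2)$.

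\emph{Step 4: the wave.} For this $p$, let $\varrho_\pm(x)=g_\pm(-x)$ and $\varrho=\varrho_++\varrho_-$. These are the densities of a probability measure on $E$ with tail function $u(-x)$ and exponentially decaying tails. The last equation of \eqref{eq:ode} reads $\varrho'+\varrho=\varrho_+/p$. Hence $J*\varrho_+=p\varrho$, and in particular $\int\varrho_+=p$. Therefore $-\gamma\varrho'=v(J*\varrho_+-\varrho_+)$. Combining this with the second equation of \eqref{eq:ode} gives
\[
-\gamma\varrho_-'=\beta^+\varrho_+-\beta^-\varrho_-,\qquad-\gamma\varrho_+'=v(J*\varrho_+-\varrho_+)-\beta^+\varrho_++\beta^-\varrho_-.
\]
Integrating against a test function shows that $\varrho_\pm(x-\gamma t)$ solves \eqref{eq:weak}.
\end{proof}

\subsection{Many Waves and the Failure of Uniform Chaos}
\begin{proof}[Proof of Theorem \ref{thm:many}]
(a) Let $\eps=1/100$, $\alpha^+=1/16$ and $\alpha^-=\eps^{N+1}$. Let $\varphi(u)$ be the Lebesgue measure of
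\[
[0,u]\cap\bigcup_{j=1}^N[\eps^j,2\eps^j].
\]
Then $\|\varphi\|_\infty\le1/99<\alpha^+$, $\varphi=0$ on $[0,\eps^N]$, and $\alpha^-/(\alpha^++\alpha^-)<\eps^N$. Fix $1\le j\le N$. Since $\Psi(2\eps^j)\ge\eps^{2j}/2$,
\[
G(2\eps^j)\ge\frac18-\frac1{16(1-2\eps)}>0.
\]
Since $\Psi(u)\le u\varphi(u)$ and $\varphi(\eps^j)\le2\eps^{j+1}$,
\[
G(\eps^j)\le\eps-\frac1{16}+2\eps+2\eps<0.
\]
For large $v$, Proposition \ref{prop:shoot} gives a wave with $+$ mass in each of the $N$ disjoint intervals $(\eps^j,2\eps^j)$. Their speeds are therefore distinct.

(b) We may assume that both suprema are finite. Then the laws of the two centered systems are tight, uniformly in $t$. Assumptions \ref{A1} and \ref{A2} hold with $o=+$, so Lemma \ref{lem:doeb}(b) applies. At time $t$, the two centered systems can thus be coupled to agree with probability tending to one as $t\to\infty$. When they agree, the triangle inequality gives
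\[
\W(\bar\mu_n^i(t),\pi^i)+\W(\bar\mu_n^j(t),\pi^j)\ge\W(\pi^i,\pi^j).
\]
Take expectations and let $t\to\infty$.
\end{proof}

\end{document}
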